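\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{\mathbf{P}}
\def\Af{\mathbf{A}}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\hot{\,\widehat{\otimes}\,}

\begin{document}

\title{A Gieseker--Petri theorem for secant planes to the generic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Farkas, the linear series with an $e$-secant plane on a general curve of genus $g$ form a variety of the expected dimension. We show that the scheme of such series and planes is smooth, in every genus, as soon as the speciality of the series and the codimension of the plane are at least $21$. Without these assumptions it is smooth whenever $g\geq 20e$. The method allows arbitrary multiplicities at the points of secancy, and it gives both dimension and smoothness for flags of secant planes.
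\end{abstract}

\maketitle

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, with symmetric products $C_e$ and varieties of linear series $G^r_d(C)$. When $C$ is general, $G^r_d(C)$ has dimension $\rho(g,r,d)=g-(r+1)(g-d+r)$ by the Brill--Noether theorem, and it is smooth by the Gieseker--Petri theorem \cite{G}. Given integers $0\leq f<e$ with $r-e+f\geq 0$, the series having an $e$-secant $(e-f-1)$-plane are recorded by the determinantal scheme
$$\Sigma_C:=\{(D,l)\in C_e\times G^r_d(C): \dim l(-D)\geq r-e+f\}.$$
Remembering the plane as well leads to the scheme of inclusions of linear series (cf. \cite{CHZ})
$$G_C:=\{(D,L,V,W): (L,V)\in G^r_d(C),\ W\subset V\cap H^0(L(-D)),\ \dim W=r+1-e+f\}.$$
Both have expected dimension $\rho_\bullet:=\rho(g,r,d)+e-f(r+1-e+f)$.

Farkas \cite[Theorem 0.1 and Section 2]{F1} proved that for general $C$ these schemes are empty or of pure dimension $\rho_\bullet$; see \cite{CL1} for the passage from $\Sigma_C$ to $G_C$. Cela and Lian \cite{CL2} settled existence: for planes of codimension at least two, they produce a generically smooth component whenever $\rho_\bullet$, $\rho(g,r,d)$ and $\rho(g,r-e+f,d-e)$ are non-negative. In both \cite{CL1} and \cite{CL2} they raise the question whether $G_C$ is smooth. Our first result is the following. Throughout, the empty set has infinite codimension.

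\begin{theorem}\label{main}
Let $[C]\in\cM_g$ be general. The singular locus of $G_C$ maps to a subset of $C_e$ of codimension greater than $g/20$. In particular, if $g\geq 20e$, then $G_C$ is empty or smooth of dimension $\rho_\bullet$.
\end{theorem}

Because the bound is linear in $e$, it is automatic for most values of the parameters. Let $a:=r+1-e+f$ be the codimension of the plane and $b:=g-d+r$ the speciality of the series. Then
$$\rho_\bullet=g-ab-(a-1)f-(b-1)(e-f).$$
If $G_C\neq\emptyset$, then $\rho_\bullet\geq 0$ by Farkas's theorem, and for $a,b\geq 21$ this forces $g>20e$. We obtain a statement with no hypothesis on the genus.

\begin{corollary}\label{allg}
If $r+1-e+f\geq 21$ and $g-d+r\geq 21$, then for a general curve $C$ the scheme $G_C$ is empty or smooth of dimension $\rho_\bullet$.
\end{corollary}

\begin{corollary}\label{normal}
Let $C$ be general and $f\geq 1$. Assume that $g\geq 20e$, or that the hypotheses of Corollary \ref{allg} hold. Then $\Sigma_C$ is normal and Cohen--Macaulay, and it is singular exactly at the pairs with $\dim l(-D)>r-e+f$.
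\end{corollary}

One would like to know that $G_C$ is always smooth, and we have not been able to prove or disprove this. By the above, a counterexample must satisfy both $g<20e$ and $\min\{a,b\}\leq 20$.

The proof applies to a larger class of secancy conditions. Fix $n\geq 0$, $\ell\geq 1$, integers $r=r_0\geq r_1\geq\cdots\geq r_\ell\geq 0$, and multiplicities $0=m_{0j}\leq m_{1j}\leq\cdots\leq m_{\ell j}$ for $1\leq j\leq n$. For $p=(p_1,\ldots,p_n)\in C^n$ we set
$$D_i:=\sum_j m_{ij}p_j,\qquad e_i:=\deg D_i,\qquad f_i:=(e_i-e_{i-1})-(r_{i-1}-r_i).$$
The scheme $\mathrm{Fl}_C$ of \emph{secant flags} parameterizes a point $p\in C^n$, a line bundle $L\in\mathrm{Pic}^d(C)$, and subspaces $V_0\supset\cdots\supset V_\ell$ with $V_i\subset H^0(L(-D_i))$ and $\dim V_i=r_i+1$.

\begin{theorem}\label{flags}
Let $[C]\in\cM_g$ be general. Over the complement of a closed subset of $C^n$ of codimension greater than $g/(6\ell+14)$, the scheme $\mathrm{Fl}_C$ is empty or smooth of dimension
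\begin{equation}\label{expdim}
\rho(g,r,d)+n-\sum_{i=1}^\ell f_i(r_i+1).
\end{equation}
If $g\geq(6\ell+14)n$, this holds for all of $\mathrm{Fl}_C$.
\end{theorem}

The bound depends neither on the linear series nor on the multiplicities. For $\ell=1$ we obtain smoothness for the generalized de Jonqui\`eres divisors, whose dimension was found in \cite{F2}. For $\ell\geq 2$ already the dimension statement goes beyond \cite{F1} and \cite{F2}. Both theorems follow from a vanishing result.

\begin{theorem}\label{gauss}
Let $Z_C\subset C^n$ be the set of points $p$ for which there exist $L\in\mathrm{Pic}^d(C)$ and a non-zero tensor
$$\phi\in\sum_{i=0}^\ell H^0\bigl(L(-D_i)\bigr)\otimes H^0\bigl(K_C\otimes L^\vee(D_i)\bigr)\subset H^0(L)\otimes H^0\bigl(K_C\otimes L^\vee(D_\ell)\bigr)$$
vanishing doubly along the diagonal of $C\times C$. If $C$ is general, then $Z_C$ has codimension greater than $g/(6\ell+14)$.
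\end{theorem}

The reduction to double vanishing is the method of Arbarello and Cornalba \cite{AC}, and higher order terms along the diagonal were studied by Clemens \cite{Cl}. Cuspidal curves and Wronskians are used as in Eisenbud--Harris \cite{EH}, and the subspaces of Section 2 are those occurring in Wilson's adelic Grassmannian \cite{W}. From \cite{F1} we take the idea of pushing all marked points into a part of the curve of small genus. The remaining step is to break the rest of the curve into small pieces of genus two, and to expand $\phi$ in a neighbourhood of the diagonal as narrow as these pieces. The leading term lies in a vector space whose dimension is linear in $n$, and each piece imposes one condition on it.

\section{Secant flags and tensors vanishing along the diagonal}

In this section we assume Theorem \ref{gauss} and deduce the other results.

\begin{proof}[Proof of Theorem \ref{flags}]
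Take a family $\mathcal{C}\to S$ with a section, with $S$ \'etale over the moduli stack, and a relative effective divisor $E$ of large degree. Let $Y$ be the smooth variety of quadruples $(C,p,L,V_\bullet)$, where $V_\bullet$ is a flag in $H^0(L(E))$ of the given dimensions. We put $J_i:=H^0(L(E)|_{E+D_i})$ and consider the vector bundle
$$\mathcal{T}:=\sum_i V_i\otimes J_i^\vee\subset V_0\otimes J_\ell^\vee,\qquad \mathrm{rk}\,\mathcal{T}=(r+1)\deg E+\sum_{i\geq 1}(r_i+1)(e_i-e_{i-1}).$$
Evaluation is a section of $\mathcal{T}^\vee$, whose zero scheme has the $\mathrm{Fl}_C$ as fibres over $S$. The number $\dim Y-\dim S-\mathrm{rk}\,\mathcal{T}$ equals (\ref{expdim}). By generic smoothness, it suffices to show that this section is transverse at each zero with $p\notin Z_C$.

Suppose that $\phi\in\mathcal{T}$ annihilates the image of its differential. Write $\phi=\sum s_\nu\otimes\eta_\nu$ in a basis adapted to $V_\bullet$, so that $s_\nu\in V_{i(\nu)}$ and $\eta_\nu\in J_{i(\nu)}^\vee$. Varying the flag shows that each $\eta_\nu$ annihilates $H^0(L(E))$. By Serre duality, $\eta_\nu\in H^0(K_C\otimes L^\vee(D_{i(\nu)}))$.

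Now choose a general point $q\in C$, a coordinate $z$ centered at $q$, and a trivialization of $L$ near $q$. Regluing along the punctured disc by the operator $P=z^{-1}$ or $P=z^{-1}\partial_z$ deforms $(C,L)$ to first order. The variation of $s_\nu$ is a section $\dot s_\nu$ of $L(E+q)$ with the same pole at $q$ as $Ps_\nu$. By assumption, the residues of $\sum\dot s_\nu\eta_\nu$ along $E+D_\ell$ add up to zero. Hence the residue at $q$ vanishes as well. The two choices of $P$ give $\sum s_\nu\eta_\nu=\sum s_\nu'\eta_\nu=0$ at $q$. So $\phi$ vanishes doubly along the diagonal, and $p\notin Z_C$ gives $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{normal}]
Take $\ell=1$, $n=e$ and all $m_{1j}=1$. Then $\mathrm{Fl}_C\to G_C$ is a base change of the faithfully flat finite map $C^e\to C_e$, and regularity descends along it. This proves the theorem.

The scheme $\Sigma_C$ is determinantal of the expected codimension $af>0$ in a smooth variety, hence Cohen--Macaulay. It is isomorphic to $G_C$ where $\dim l(-D)=r-e+f$. At its other points all the defining minors vanish doubly, so these points are singular. They have codimension at least $a+f+1\geq 3$, by Farkas's theorem for $f+1$, or by the Brill--Noether theorem if $f+1=e$. Serre's criterion gives normality.
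\end{proof}

\section{Tensors near colliding nodes}

We collect here the local results needed for Theorem \ref{gauss}. A function $\psi(x,y)$ will be expanded along the diagonal as
$$\psi=\sum_j\psi_j(y)\,\xi^j,\qquad \xi:=x-y.$$
Its \emph{leading coefficient} is the first non-zero $\psi_j$. Polar, regular and polynomial parts are always taken in $y$, with $\xi$ fixed. We write $\KK$ for the field of Puiseux series, $|\cdot|$ for its absolute value, and a bar for reduction modulo the maximal ideal.

A \emph{lattice} at the point $0$ is a $\CC$-subspace $\Lambda\subset\CC[[x]]$ containing a power of the maximal ideal. Let $\Lambda^\perp\subset\CC((y))$ be its annihilator for the residue pairing. If $S$ is the set of orders of elements of $\Lambda$, then the orders in $\Lambda^\perp$ are the numbers $-1-j$ with $j\in\mathbb{Z}\setminus S$. An \emph{inversion} is a pair $i<j$ with $i\in S$ and $j\notin S$, and its length is $j-i$. The \emph{weight} of $\Lambda$ is the number of inversions.

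Let $\Lambda\hot\Lambda^\perp\subset\CC[[x,y]][y^{-1}]$ be the completed tensor product. We denote by $I_j(\Lambda)$ the space of polar parts of the coefficients $\psi_j$, where $\psi\in\Lambda\hot\Lambda^\perp$ is divisible by $\xi^j$.

\begin{lemma}\label{poles}
Let $\Lambda$ have weight $w$, and let $H\subset\Lambda\hot\Lambda^\perp$ consist of the purely polar elements divisible by $\xi^2$. Then
$$\sum_{j\geq 2}\dim I_j(\Lambda)\leq\dim H\leq\max\{0,\,w-1,\,2w-5\}.$$
If $w\leq 2$, then $\psi_2\neq 0$ for every non-zero $\psi\in H$.
\end{lemma}

\begin{proof}
The initial forms of degree $k$ of elements of $\Lambda\hot\Lambda^\perp$ are the combinations of the monomials $x^iy^{-1-j}$ with $i\in S$, $j\notin S$ and $i-j=k+1$. Let $n_k$ be the number of these monomials, and $w_\sigma$ the number of inversions of length $\sigma\geq 1$. Each residue class modulo $\sigma$ enters $S$ once more often than it leaves $S$. Therefore
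$$n_{\sigma-1}=\sigma+w_\sigma,\qquad n_{-\sigma-1}=w_\sigma,\qquad n_{-1}=0.$$
Since $x^iy^{k-i}=y^k(1+\xi/y)^i$, the Vandermonde determinant shows that the coefficients of $\xi^0,\ldots,\xi^{n_k-1}$ are linear coordinates on the space of initial forms of degree $k$.

As $n_k\geq k+1$, we can prescribe regular parts degree by degree. Thus a power series of total order at least $j$ is the regular part of an element of $\Lambda\hot\Lambda^\perp$ of total order at least $j$. The polar part of such an element is divisible by $\xi^{j+1}$. Hence, if $\psi$ is divisible by $\xi^j$ with $j\geq 2$, we can remove its regular part without changing its polar part modulo $\xi^{j+1}$. The result lies in $H$, which proves the first inequality.

Counting the possible initial forms of elements of $H$ gives
$$\dim H\leq(w_1-1)_++\sum_{\sigma\geq 2}w_\sigma+\sum_{\sigma\geq 1}(w_\sigma-2)_+.$$
If $w>0$, then $w_1>0$ and the first two terms add up to $w-1$. Three inversions of the same length produce inversions of two further lengths, so the last sum is zero or at most $w-4$. Finally, if $w=2$ then $w_1=w_2=1$. The initial form of a non-zero $\psi\in H$ then has degree $1$, and it involves $\xi^2$ because $n_1=3$.
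\end{proof}

A \emph{gluing condition} at two points $c,c'$ is an equation $\alpha s(c')=\beta s(c)$, with $[\alpha:\beta]\in\PP^1$. We put $c_1:=-1$ and $c_2:=1$, and fix $h\neq 0,\pm 2$. The \emph{tail} with center $x_0$ and size $\delta$ consists of the two pairs of points
$$x_0+\delta c_k,\quad x_0+\delta(c_k+h)\qquad (k=1,2).$$

Let $q_t$ be monic polynomials whose roots tend to $0$. A one-parameter family of subspaces $\Lambda_t\subset\CC[x]/(q_t)$ has a limit $\Lambda_0$ in the Grassmannian, which we regard as a lattice at $0$. The condition that a tensor belong to $\Lambda_t$ in $x$ and to $\Lambda_t^\perp$ in $y$ passes to the limit.

\begin{lemma}\label{weights}
\emph{(i)} If $\Lambda_t$ is defined by lattices at the roots of $q_t$, then the weight of $\Lambda_0$ is at most the sum of their weights.

\noindent\emph{(ii)} If $\Lambda_t$ is defined by one gluing condition, then $\Lambda_0$ has weight at most $1$. If it is defined by gluing conditions at both pairs of a tail, then $\Lambda_0$ has weight at most $2$. The same bounds hold after multiplying $\Lambda_t$ by a polynomial whose roots tend to $0$.
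\end{lemma}

\begin{proof}
(i) Let $\kappa$ be the codimension of $\Lambda_t$. For $k\gg 0$, the polynomials of degree less than $k+\kappa$ in $\Lambda_t$ form a space of dimension $k$. At a lattice of codimension $\kappa_z$ and weight $w_z$, its Wronskian vanishes to order at least $k\kappa_z-w_z$. For $\Lambda_0$ this bound is an equality. The claim follows by semicontinuity.

(ii) In the first case $\Lambda_0$ is a hyperplane containing $x^2\CC[[x]]$. In the second case, center the tail at $0$ and evaluate the two conditions on $1,x,x^2,x^3$. This gives a matrix of rank two, with minors $\delta^{i+j}P_{ij}(\alpha,\beta)$. If $P_{01}=P_{02}=P_{03}=0$, then the first column vanishes, so $\alpha_k=\beta_k$, and $P_{12}$ is a non-zero multiple of $h^2(c_2-c_1)$. These four minors thus have no common zero. It follows that the Pl\"ucker coordinates with $i+j\geq 4$ vanish in the limit. The two missing orders $i,j$ of $\Lambda_0$ therefore satisfy $i+j\leq 3$, and the weight is $i+j-1$. Multiplication by a polynomial only translates the set of orders of the limit.
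\end{proof}

We now fix a degree bound $d'$ and study the tail with center $0$ and size $1$. A \emph{solution} is a function
\begin{equation}\label{sol}
\psi=A(\xi)+\sum_{k=1}^2\Bigl(\frac{\beta_k v_k(\xi)}{y-c_k}-\frac{\alpha_k v_k(\xi+h)}{y-c_k-h}\Bigr),
\end{equation}
with $[\alpha_k:\beta_k]\in\PP^1$ and with $A,v_1,v_2$ polynomials of degree at most $d'$, such that $\psi$ is divisible by $\xi^2$ and $\alpha_k\psi(c_k+h,y)=\beta_k\psi(c_k,y)$ for both $k$. It is \emph{strict} if $v_k(0)=v_k(h)=0$ for both $k$. Note that if $\alpha_k\beta_k\neq 0$, then $v_k$ automatically vanishes doubly at $0$ and at $h$.

\begin{proposition}\label{tail}
For general $h\in\CC$, the only solution with $A=0$ is zero, and no strict solution has $A=\xi^m$.
\end{proposition}

\begin{proof}
Otherwise there is a counterexample over $\KK$ with $0<|h|<1$. We normalize so that $\max\{|\alpha_k|,|\beta_k|\}=1$.

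\emph{Step 1.} Scale $\psi$ so that it has a non-zero reduction $\overline\psi$. The coefficients of $\overline\psi$ are bounded at $y=\infty$ and have poles only at $y=\pm 1$. The limit lattices at these two points have weight at most $1$. By Lemma \ref{poles}, the leading coefficient of $\overline\psi$ has no poles, so it is a non-zero constant. This excludes $A=0$. From now on $\psi$ is strict and $A=\xi^m$, so $m\geq 2$. We have shown that
\begin{equation}\label{red}
\overline\psi=\xi^m+(\text{polar parts at }\pm 1\text{ divisible by }\xi^{m+1}).
\end{equation}

\emph{Step 2.} We determine the limit lattices. Define
$$v_k(hu)=h^{m+1}R_k(u),\qquad \Delta_kR(u):=\alpha_kR(u+1)-\beta_kR(u),\qquad \varrho_k:=\Delta_kR_k/u.$$
By strictness $\varrho_k$ is a polynomial. Let $\{k,k'\}=\{1,2\}$. Substituting $y=c_k-hu$ in the $k$-th gluing condition gives, in the Gauss norm with respect to $u$,
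\begin{equation}\label{diff}
\Delta_k\Bigl(\varrho_k+u^m-\frac{c_kh}{2}\,u\varrho_{k'}\Bigr)=O\bigl(|h|^2\|R_{k'}\|\bigr).
\end{equation}

Suppose that $\|R_k\|\geq\|R_{k'}\|$ and $\|R_k\|>1$. After rescaling, we obtain a non-zero polynomial $\overline R$ with $\overline\Delta_k(\overline\Delta_k\overline R/u)=0$. If $\overline\alpha_k\neq\overline\beta_k$, this is impossible because $\overline\Delta_k$ is injective. If $\overline\alpha_k=\overline\beta_k$, then $\deg\overline R\leq 2$, although $u^2(u-1)^2$ divides $\overline R$. Hence $\|R_1\|,\|R_2\|\leq 1$.

Suppose next that $\overline\alpha_k\neq\overline\beta_k$. Then (\ref{diff}) gives $\overline\Delta_k\overline R_k=-u^{m+1}$. If $\overline\alpha_k\overline\beta_k=0$, then $\overline R_k$ is a non-zero multiple of $u^{m+1}$ or of $(u-1)^{m+1}$, contradicting strictness. Otherwise
$$\overline R_k(u)=-\partial_s^{m+1}\bigl(e^{su}\chi(s)\bigr)\big|_{s=0},\qquad \chi(s):=(\overline\alpha_ke^s-\overline\beta_k)^{-1},$$
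and $\overline R_k(0)=\overline R_k'(0)=0$ says that $\chi^{(m)}$ has a multiple zero. Now $\chi$ is a multiple of a translate of $(1+e^s)^{-1}$. The $m$-th derivative of the latter is $e^sP(e^s)/(1+e^s)^{m+1}$ with $\deg P\leq m-1$, and it has $m-1$ distinct real zeros by Rolle's theorem. So all its zeros are simple, a contradiction.

We may therefore take $\alpha_k=1$ and $\beta_k=1+\theta_k$ with $|\theta_k|<1$, for both $k$. Then $\varrho_k(0)=0$. The operator $\Delta_k$ preserves the norm of polynomials vanishing at $0$, since its reduction is injective on them. Using (\ref{diff}) twice, we find $\varrho_k=-u^m-\frac{1}{2}c_khu^{m+1}+O(|h|^2)$, that is,
$$R_k(u+1)-R_k(u)=-u^{m+1}-\tfrac{1}{2}c_khu^{m+2}+\theta_kR_k(u)+O(|h|^2).$$
Let $\mathsf{B}$ be the linear functional sending $u^j$ to the Bernoulli number $B_j=B_j(0)$. It satisfies $\mathsf{B}(R(u+1)-R(u))=R'(0)$. Hence
$$0=-B_{m+1}-\tfrac{1}{2}c_khB_{m+2}+\theta_k\mathsf{B}(R_k)+O(|h|^2).$$
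It follows that $B_{m+1}=0$, so $m$ is even and $B_{m+2}\neq 0$. Moreover, in terms of Bernoulli polynomials, $\overline R_k=(B_{m+2}-B_{m+2}(u))/(m+2)$. Euler's identity
$$\sum_{i=0}^j\binom{j}{i}B_iB_{j-i}=(1-j)B_j-jB_{j-1}$$
gives $\mathsf{B}(\overline R_k)=B_{m+2}$. So $\theta_k/h$ reduces to $c_k/2$, and the limit conditions define
$$\Lambda=\{s\in\CC[x]: s'(\pm 1)=\pm\tfrac{1}{2}s(\pm 1)\}.$$

\emph{Step 3.} We have $\overline\psi\in\Lambda\otimes\Lambda^\perp$, where $\Lambda^\perp$ now denotes the rational functions with finite poles only at $\pm 1$ which annihilate $\Lambda$. One checks that $\CC[x]=\Lambda\oplus\langle 1,x\rangle$. So non-zero elements of $\Lambda$ have degree at least $2$, and those of $\Lambda^\perp$ have degree at least $-2$.

Write $\overline\psi$ in bases of $\Lambda$ and $\Lambda^\perp$ with distinct degrees, and let $k$ be the largest total degree occurring. The top form of $\overline\psi$ at infinity involves at most $k+1$ monomials $x^iy^{k-i}$. By Vandermonde, it contains some $\xi^jy^{k-j}$ with $j\leq k$. The polynomial part of $\overline\psi$ is $\xi^m$, so $k=m$. Hence $\deg_x\overline\psi\leq m+2$.

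The polar part of $\overline\psi$ at $c=\pm 1$ has the form
$$\frac{s(c+\xi)}{(y-c)^2}+\frac{(s'-\frac{c}{2}s)(c+\xi)}{y-c},\qquad s\in\Lambda,\ \deg s\leq m+2.$$
By (\ref{red}), $s$ is a multiple of $(x-c)^{m+2}$. This polynomial violates the condition at $-c$, so $s=0$. Then $\overline\psi=(x-y)^m$ lies in $\Lambda$ for every $y$, which is absurd.
\end{proof}

From now on $h$ is fixed as in Proposition \ref{tail}.

\begin{corollary}\label{finite}
For a polynomial $A\neq 0$, there are only finitely many $\delta\in\CC^*$ such that $A(\delta\xi)$ is the polynomial part of a strict solution.
\end{corollary}

\begin{proof}
Non-zero strict solutions up to scalars form a closed subset of a projective bundle over $\PP^1\times\PP^1$. Their polynomial parts are non-zero, so they form a closed subset of a projective space. If this subset contained $A(\delta\xi)$ for infinitely many $\delta$, it would contain the limit as $\delta\to 0$, which is a monomial.
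\end{proof}

\section{Degenerating the points of secancy}

We assume that $Z_C$ is non-empty of codimension $\gamma$ for a general curve $C$. Our aim is to prove that $g<(6\ell+14)\gamma$. We write $g=2N-\iota$ with $\iota\in\{0,1\}$ and take $d':=d+\iota$.

A point $(x_i,\delta_i)_{i=1}^N\in\Af^{2N}$ determines $N$ tails. When their $4N$ points are distinct, identifying the pairs gives a nodal curve $X$ of genus $2N$, with normalization $\nu:\PP^1\to X$. A \emph{nodal datum} consists of such a curve, a point $p\in(\PP^1)^n$, and the following:

\noindent$\bullet$ Sheaves $\F_\ell\subset\cdots\subset\F_0\subset\nu_*\OO(d')$, where $\F_0$ is defined by one gluing condition at each node, and $\F_0/\F_i$ has length $e_i$ and is supported at the points $\nu(p_j)$.

\noindent$\bullet$ A non-zero tensor $\phi(x,y)\,dy\in\sum_iH^0(\F_i)\otimes H^0(\omega_X\otimes\F_i^\vee)$, up to scalars, which vanishes doubly along the diagonal and is strict at all nodes other than the $\nu(p_j)$. When $\iota=1$, strictness is not required at the last node.

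To define strictness, note that at a node with condition $\alpha s(c')=\beta s(c)$, the residues of $\phi$ at $y=c$ and $y=c'$ have the form $\beta v(x)$ and $-\alpha v(x)$. We require $v(c)=v(c')=0$, in agreement with (\ref{sol}).

\begin{lemma}\label{special}
For each such $X$, the points $p$ occurring in nodal data form a set of dimension at least $n-\gamma$.
\end{lemma}

\begin{proof}
If $\iota=1$, we work on the curve with the last node unglued and push all sheaves forward at the end. So we may assume that $X$ has genus $g$. Choose a smoothing over $\CC[[t]]$ whose geometric generic fibre is general. The points of $Z_C$ on that fibre specialize to a subset of $X^n$ of dimension $n-\gamma$. Take one of them, with its $L$ and $\phi$. After a base change these are defined over $\CC((t))$.

Extend $L$ to a reflexive sheaf $\F_0$ on the total space, and set $\F_i:=\F_0\cap L(-D_i)$. These sheaves are Cohen--Macaulay. They restrict to a chain of torsion-free sheaves on $X$, and their duals commute with restriction. The modules $H^0(\F_i)$, and likewise the $H^0(\omega\otimes\F_i^\vee)$, form a chain of saturated submodules. So a suitable multiple of $\phi$ has a non-zero reduction of the required shape. At a node where $\F_0$ is not locally free, we embed it in $\nu_*\OO(d')$ by the condition $s(c)=0$.

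Strictness is automatic where $\F_0$ is locally free, and at the other nodes we must prove that $v(c')=0$. There the total space has equation $zw=t^\kappa$, with $z$ a coordinate at $c'$, and $\F_0\cong(z,t^\mu)$ with $0<\mu<\kappa$. Sections of $\F_0$ and of $\omega\otimes\F_0^\vee$ have expansions, with coefficients in $\CC[[t]]$,
$$s=\sum_{i\geq 1}a_iz^i+t^\mu\sum_{i\geq 0}b_iw^i,\qquad \eta=\Bigl(\sum_{i\geq 0}a_i'z^i+t^{-\mu}\sum_{i\geq 1}b_i'w^i\Bigr)\frac{dz}{z}.$$
The residue of $(z\partial_zs)\eta$ on the annulus is $\sum_{i\geq 1}i\,(t^{\kappa i-\mu}a_ib_i'-t^{\kappa i+\mu}b_ia_i')$. Its sum over the terms of $\phi$ is zero, by the double vanishing. Dividing by $t^{\kappa-\mu}$ and reducing, we find that the sum of the products $\overline a_1\overline{b_1'}$ vanishes. Up to a unit, this sum is $v(c')$.
\end{proof}

We now compactify. Let $Q$ be a large multiple of the sum of the $p_j$ and the $4N$ points of the tails. The sheaves $\F_i$ correspond to subspaces $\Lambda_i\subset H^0(\OO(d')|_Q)$, and $\phi$ lies in $H^0(\OO(d'))\otimes H^0(K_{\PP^1}(Q)\otimes\OO(-d'))$. Nodal data thus form a constructible subset of a variety projective over $(\PP^1)^{4N+n}$. The following properties persist on its closure:

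\noindent$\bullet$ The tensor $\phi$ vanishes doubly along the diagonal and lies in $\sum\Lambda_i\otimes\Lambda_i^\perp$.

\noindent$\bullet$ The $\Lambda_i$ split along any partition of the support of $Q$ which does not separate a glued pair. They coincide on each part containing no $p_j$.

\noindent$\bullet$ At a finite tail of non-zero size, disjoint from the other tails and from the $p_j$, they are given by gluing conditions, and $\phi$ is strict with the exception allowed above.

By Lemma \ref{special}, the closure has an irreducible component $\B$ whose image in $\Af^{2N}\times(\PP^1)^n$ has general fibre over $\Af^{2N}$ of dimension at least $n-\gamma$. By properness the same is true of every fibre. The next statement plays the role of \cite[Proposition 2.2]{F1}.

\begin{proposition}\label{point}
There is a point $\mathfrak{b}\in\B$ at which all $p_j$ equal $\infty$, each tail is concentrated at a point $x_i\in\PP^1$, and the $x_i$ take at least $N-\gamma$ distinct finite values. Moreover, if $N_z$ tails lie at $z\in\PP^1$, then each of the lattices $\Lambda_{0,z},\ldots,\Lambda_{\ell,z}$ has weight at most $2N_z$.
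\end{proposition}

\begin{proof}
The locus $\delta_1=\cdots=\delta_N=0$ in $\B$ has a component which dominates $\Af^N$ and whose image in $\Af^N\times(\PP^1)^n$ has dimension at least $N+n-\gamma$. Let $\B_0$ be its closure. Both $\B$ and $\B_0$ are invariant under the affine group of the line, since this group is connected. In the coordinates $1/x_i$ and $1/p_j$, the image of $\B_0$ is therefore a closed cone. It is non-empty, by invariance under translations. The $n$ equations $1/p_j=0$ cut out a subcone of dimension at least $N-\gamma$. This subcone contains a point with at least $N-\gamma$ distinct non-zero coordinates, and we take $\mathfrak{b}\in\B_0$ above it.

A general point of $\B_0$ has distinct $x_i$ and is a limit of nodal data. Near a tail of a nodal datum, each $\F_i$ is a polynomial multiple of a space defined by two gluing conditions. By Lemma \ref{weights}(ii), the limit lattices have weight at most $2$ at the $x_i$, and they have weight $0$ elsewhere. Lemma \ref{weights}(i), applied in a local coordinate at $z$, gives the bound at $\mathfrak{b}$.
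\end{proof}

We call $z$ \emph{special} if $z=\infty$ or $N_z\geq 2$, and a tail \emph{free} if at $\mathfrak{b}$ it does not lie at a special point. Let $N'$ be the number of free tails and $N'':=N-N'$. With sums over $z$ running over the finite special points, we have
\begin{equation}\label{excess}
N''=N_\infty+\sum_zN_z,\qquad N_\infty+\sum_z(N_z-1)\leq\gamma.
\end{equation}

Let $\B^\circ\subset\B$ be the open set where the free tails are finite and are disjoint from one another, from the other tails, and from the $p_j$. Let $\vartheta$ be the morphism on $\B^\circ$ which records the other tails, the $p_j$, and the parts of the $\Lambda_i$ supported there.

\begin{lemma}\label{freeze}
The centers and sizes of the free tails of the points of $\vartheta^{-1}(\vartheta(\mathfrak{b}))$ form a locally closed subset of $\Af^{2N'}$. It has a component $U$ through the image of $\mathfrak{b}$ with $\dim U\geq 2N'-2N''-\ell\gamma$.
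\end{lemma}

\begin{proof}
At a general point of $\B$, at most $\gamma$ of the $p_j$ lie over nodes. Each non-free tail contributes four parameters to $\vartheta$: its center, its size, and two gluing constants for $\F_0$. A point $p_j$ contributes one parameter if it does not lie over a node. If it does, it contributes at most $\ell$, namely the gluing constants of $\F_1,\ldots,\F_\ell$ there. So the closure $\Theta$ of the image of $\vartheta$ has dimension at most $4N''+n+(\ell-1)\gamma$.

The image of $\B^\circ$ in $\Theta\times\Af^{2N'}$ is irreducible, locally closed by properness, and of dimension at least $2N+n-\gamma$. We conclude by the theorem on the dimension of fibres.
\end{proof}

\section{The leading term along the diagonal}

We complete the proof by bounding $\dim U$ from above. We first construct the vector space in which the leading term of $\phi$ will lie. All lattices at special points are those of $\mathfrak{b}$.

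At infinity we view the $\Lambda_{i,\infty}$ as subspaces of $\CC((x^{-1}))$, and we set $T_\infty:=\sum_i\Lambda_{i,\infty}\hot\Lambda_{i,\infty}^\perp$. Let $I_j(\infty)$ be the space of polynomial parts of the coefficients $\psi_j$, where $\psi\in T_\infty$ is divisible by $\xi^j$. Choose a basis of $\CC((x^{-1}))$ with one element in each degree, adapted to the chain of lattices. It shows that top forms of degree at least $0$ of elements of $T_\infty$ are combinations of monomials indexed by the inversions of the $\Lambda_{i,\infty}$. The polynomial part of $\psi$ depends only on its homogeneous components of degree at least $0$. Hence $\sum_j\dim I_j(\infty)\leq 2(\ell+1)N_\infty$.

Let $M$ be the space of polynomials $\sum_{j\geq 2}\Phi_j(y)\xi^j$ in which each $\Phi_j$ is a rational function, regular away from the special points, with polar part in $I_j(\Lambda_{0,z})$ at each finite special point $z$ and polynomial part in $I_j(\infty)$. By Lemma \ref{poles} and Proposition \ref{point},
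\begin{equation}\label{dimM}
\dim M\leq\sum_z(4N_z-5)+2(\ell+1)N_\infty.
\end{equation}

Let $\widehat U\subset\Af^{2N'}$ be the normal cone of $U$ along the subscheme where all $\delta_i$ vanish. It is non-empty, of dimension $\dim U$.

\begin{proposition}\label{leading}
For each $(\overline x_i,\overline\delta_i)_i\in\widehat U$ there is a non-zero $\Phi\in M$ with the following property. For each free tail, except possibly one when $\iota=1$, either $\overline\delta_i=0$, or $\Phi(\overline x_i,\xi)=0$, or $\Phi(\overline x_i,\overline\delta_i\xi)$ is the polynomial part of a strict solution.
\end{proposition}

\begin{proof}
By the definition of the normal cone and by properness, there are an integer $\kappa\geq 1$ and a $\CC[[t]]$-point of $\B^\circ$ along which $\vartheta=\vartheta(\mathfrak{b})$ is constant, $x_i\to\overline x_i$ and $\delta_i/t^\kappa\to\overline\delta_i$. Let $\phi$ be its tensor. We define $\Phi(y,\xi)$ to be the coefficient of the lowest power of $t$ in $\phi(y+t^\kappa\xi,y)$. It is divisible by $\xi^2$, and its poles lie among the special points and the $\overline x_i$.

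\emph{The special points.} Expand $\phi=\sum_\nu t^\nu\phi^{(\nu)}$ at a special point. The lattices there do not depend on $t$. So each $\phi^{(\nu)}$ lies in $\Lambda_{0,z}\hot\Lambda_{0,z}^\perp$, respectively in $T_\infty$. A non-zero coefficient $\Phi_j$ equals $\phi^{(\nu)}_j$ for a pair $(\nu,j)$ minimizing $\nu+\kappa j$ among the non-zero terms. By minimality, $\phi^{(\nu)}$ is divisible by $\xi^j$. Thus $\Phi$ satisfies the conditions defining $M$ at the special points.

\emph{The free tails.} Fix a free tail and write $\phi=\phi^++\phi^-$, where $\phi^-$ is the polar part along it. Then $\phi^+$ has no poles in the disc $|y-x_i|<1$, and both summands are divisible by $\xi^2$. Let $\|\cdot\|_{s,\epsilon}$ be the Gauss norm for $|y-x_i|=s$ and $|\xi|=\epsilon$, and put $\|\cdot\|_\epsilon:=\|\cdot\|_{\epsilon,\epsilon}$. We claim that for $\epsilon\in|\KK^*|$,
\begin{equation}\label{key}
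\|\phi^-\|_\epsilon\leq\|\phi^+\|_\epsilon\qquad\text{whenever }|\delta_i|\leq\epsilon<1.
\end{equation}
We prove this for every $\KK$-point of $\B^\circ$ at which the rest of $Q$ lies outside the disc. Both sides are continuous, and the Zariski open set $\delta_i\neq 0$ is dense in $\B(\KK)$ for the $t$-adic topology. So we may assume that $\delta_i\neq 0$.

Suppose that (\ref{key}) fails. Rescale the disc of radius $\epsilon$ to radius one, and normalize $\phi$. Its reduction is then non-zero and purely polar. If $|\delta_i|=\epsilon$, we rescale by $\delta_i$ and obtain a solution with $A=0$, contradicting Proposition \ref{tail}. If $|\delta_i|<\epsilon$, the limit lattice has weight at most $2$ by Lemma \ref{weights}. By the last assertion of Lemma \ref{poles}, the norm of $\phi^-$ is attained by its $\xi^2$ term. Using the case just proved, we get
$$\|\phi^-\|_\epsilon=\|\phi_2^-\xi^2\|_\epsilon\leq\frac{\epsilon^2}{|\delta_i|^2}\|\phi^-\|_{|\delta_i|}\leq\frac{\epsilon^2}{|\delta_i|^2}\|\phi^+\|_{|\delta_i|}\leq\|\phi^+\|_\epsilon,$$
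where the last step uses that $\xi^2$ divides $\phi^+$. This contradiction proves (\ref{key}).

Now take $\epsilon=|t^\kappa|$. Since $\phi^-$ vanishes at $y=\infty$,
$$\|\phi^-\|_{1,\epsilon}\leq\epsilon\|\phi^-\|_\epsilon\leq\epsilon\|\phi^+\|_\epsilon\leq\epsilon\|\phi^+\|_{1,\epsilon}.$$
So $\phi^-$ does not contribute to $\Phi$, and $\Phi$ is regular at $\overline x_i$. As this holds for every free tail, $\Phi\in M$.

Finally, suppose that $\overline\delta_i\neq 0$ and $\Phi(\overline x_i,\xi)\neq 0$. In the coordinates $(x-x_i)/\delta_i$ and $(y-x_i)/\delta_i$, the normalized reduction of $\phi^+$ is $\Phi(\overline x_i,\overline\delta_i\xi)$. By (\ref{key}), $\phi$ itself has a reduction with this polynomial part. It is a solution, and it is strict unless the tail contains the exceptional node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Fix $\Phi\in M\setminus\{0\}$. By Corollary \ref{finite}, the pairs $(\overline x_i,\overline\delta_i)$ satisfying one of the three alternatives in Proposition \ref{leading} form a constructible set of dimension at most one. This set depends only on the class of $\Phi$ in $\PP(M)$. Together with Lemma \ref{freeze}, this gives
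$$2N'-2N''-\ell\gamma\leq\dim\widehat U\leq(\dim M-1)+N'+\iota.$$
Using (\ref{dimM}) and the expression for $N''$ in (\ref{excess}), we obtain
$$N=N'+N''\leq\ell\gamma+\sum_z(7N_z-5)+(2\ell+5)N_\infty-1+\iota.$$
For $N_z\geq 2$ we have $7N_z-5\leq 9(N_z-1)$, and both $9$ and $2\ell+5$ are at most $2\ell+7$. The inequality in (\ref{excess}) now yields $N\leq(3\ell+7)\gamma-1+\iota$. Therefore $g=2N-\iota<(6\ell+14)\gamma$, as required.
\end{proof}

\begin{thebibliography}{CHZ}

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. \textbf{56} (1981), 1--38.

\bibitem[CL1]{CL1} A. Cela and C. Lian, \emph{Complete quasimaps to $\mathrm{Bl}_{\PP^s}(\PP^r)$}, arXiv:2505.14672.

\bibitem[CL2]{CL2} A. Cela and C. Lian, \emph{Brill--Noether existence with secants}, arXiv:2609.26713.

\bibitem[Cl]{Cl} H. Clemens, \emph{A local proof of Petri's conjecture at the general curve}, arXiv:math/9810010.

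\bibitem[CHZ]{CHZ} E. Cotterill, X. He and N. Zhang, \emph{Secant planes of a general curve via degenerations}, arXiv:1901.06430.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[F1]{F1} G. Farkas, \emph{Higher ramification and varieties of secant divisors on the generic curve}, arXiv:0704.0874.

\bibitem[F2]{F2} G. Farkas, \emph{Generalized de Jonqui\`eres divisors on generic curves}, arXiv:2210.07843.

\bibitem[G]{G} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. \textbf{66} (1982), 251--275.

\bibitem[W]{W} G. Wilson, \emph{Bispectral commutative ordinary differential operators}, J. Reine Angew. Math. \textbf{442} (1993), 177--204.

\end{thebibliography}

\end{document}
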